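\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\var}{var}

\begin{document}
\title[Nonclassifiability for circle homeomorphisms with break points]
{Nonclassifiability for break-equivalent\\ circle homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be piecewise smooth circle homeomorphisms with a common irrational rotation number of bounded type. Adouani and Marzougui showed that their conjugacy is singular unless they are break-equivalent. We prove that break-equivalence cannot be completed to a classification. Fix two small breaks of the same sign. For a suitable rotation number of bounded type and almost every relative position of the breaks, the following holds. Given any sequence $(\gamma_j)$ in $]0,1]$, there are break-equivalent piecewise M\"obius maps $f_\omega$, $\omega\in\{0,1\}^{\mathbb N}$, such that the conjugacy from $f_\omega$ to $f_{\omega'}$ is $C^1$ exactly when $\sum_{\omega_j\ne\omega'_j}\gamma_j<\infty$, absolutely continuous exactly when $\sum_{\omega_j\ne\omega'_j}\gamma_j^2<\infty$, and singular otherwise. With three breaks, the rotation number can be a quadratic irrational. As a consequence, there is no dichotomy between smooth and singular conjugacies, and $C^1$ conjugacy inside one break-equivalence class is not classifiable by countable structures. We also construct piecewise $C^{2+\eta}$ maps with two breaks and rotation number of bounded type which are not $C^1$ conjugate to any piecewise M\"obius map.
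\end{abstract}
\maketitle

\section{\bf Introduction}

Let $S^1=\mathbb R/\mathbb Z$ be the circle and $m$ its Lebesgue measure. We consider orientation preserving homeomorphisms $f$ of $S^1$ in Herman's \emph{class $P$}: the function $\log Df$ has bounded variation, and $f$ is differentiable outside finitely many \emph{break points} $c_1,\dots,c_d$. The jump at $c_i$ is $\sigma_f(c_i)=Df_-(c_i)/Df_+(c_i)$. We call $b_i=-\log\sigma_f(c_i)$ the \emph{size} of the break and put $B=b_1+\dots+b_d$. When the rotation number $\alpha$ of $f$ is irrational, two classical results apply.
\medskip

{\it Denjoy's theorem} (\cite{He}, Chapter VI). The map $f$ is topologically conjugate to the rotation by $\alpha$. In particular it has a unique invariant probability measure $\mu_f$.
\medskip

{\it Herman-Katok's theorem} (\cite{He}, Chapter VII). Every $f$-invariant measurable set has Lebesgue measure $0$ or $1$.

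\begin{defn}
The \emph{type} of $f$ is the triple $\mathbf t=\big((b_i),\alpha,(\theta_i)\big)$, where $\theta_i=\mu_f([c_1,c_i])$. Two maps of the same type have a unique conjugacy which matches their break points index by index. We call it \emph{the} conjugacy between them. Denote by $\cM(\mathbf t)$ the set of maps of type $\mathbf t$, with $c_1=0$, whose lift is fractional linear between consecutive break points. It carries the uniform topology.
\end{defn}

For maps whose break points lie on distinct orbits, having the same type up to relabelling is the \emph{break-equivalence} of \cite{AM}. In bounded type it is necessary for the conjugacy to have any differentiable regularity:
\medskip

{\it Adouani-Marzougui's theorem} \cite{AM}. Consider two class $P$-homeomorphisms with piecewise absolutely continuous derivatives and a common irrational rotation number of bounded type. Unless they are break-equivalent, each conjugacy $h$ between them is singular, that is, $Dh=0$ almost everywhere.
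\medskip

For maps with different values of $B$, this holds for all irrational rotation numbers (\cite{A}, \cite{DMS}). The question that remains is what happens inside a break-equivalence class. The closest results are the following.
\smallskip

\textbullet~ With \emph{one} break, piecewise $C^{2+\eta}$ maps of the same type are $C^1$ conjugate if $\alpha$ has bounded type (\cite{KK}, \cite{KT}), and also for almost every $\alpha$ \cite{KKM}. This fails for some $\alpha$ of unbounded type \cite{KKo}.

\textbullet~ With several breaks and $B=0$, $C^1$ rigidity is due to Cunha and Smania \cite{CS} for bounded combinatorics, and to Berk and Trujillo \cite{BT} for typical combinatorics.

\textbullet~ For arbitrary breaks, the renormalizations of a piecewise $C^{2+\eta}$ map approach a finite dimensional family of piecewise M\"obius maps exponentially fast; see Ghazouani and Khanin \cite{GK}.

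\textbullet~ Goncharuk, Gorbovickis and Yampolsky \cite{GGY} recently obtained $C^{1+\eta}$ rigidity for several breaks when $\alpha$ has bounded type, the breaks stay separated under renormalization, and their sizes are small in terms of these data.
\smallskip

These results suggest that, in bounded type, a conjugacy is either smooth or singular, that the smooth classes are described by a short list of invariants, and that each class contains a piecewise M\"obius map. We show that all three statements are false as soon as there are two breaks.

\begin{defn}\label{d:wild}
A type $\mathbf t$ is \emph{wild} if, for every sequence $(\gamma_j)_{j\in\mathbb N}$ in $]0,1]$, there is a Borel map $\omega\mapsto f_\omega$ from $\{0,1\}^{\mathbb N}$ to $\cM(\mathbf t)$ with the following properties. Let $h$ be the conjugacy from $f_\omega$ to $f_{\omega'}$ and let $\Delta=\{j:\omega_j\neq\omega'_j\}$.
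\begin{itemize}
\item[(1)] If $\sum_{j\in\Delta}\gamma_j<\infty$, then $h$ is a $C^1$-diffeomorphism. Otherwise $h$ is not bi-Lipschitz.
\item[(2)] If $\sum_{j\in\Delta}\gamma_j^2<\infty$, then $h$ and $h^{-1}$ are absolutely continuous. Otherwise $h$ is singular.
\item[(3)] If $\Delta$ is infinite, then $h$ is not a $C^{1+\eta}$-diffeomorphism for any $\eta>0$.
\end{itemize}
\end{defn}

\noindent{\bf Main Theorem} (Wildness). {\it
\begin{itemize}
\item[(A)] Let $0<p<1$. For every sufficiently small $B\ne0$ there is an irrational $\alpha$ of bounded type such that the type $\big(((1-p)B,pB),\alpha,(0,\theta)\big)$ is wild for all $\theta$ in a residual set of full Lebesgue measure.
\item[(B)] There are $p_1,p_2,p_3>0$ with sum $1$ such that, for every sufficiently small $B\neq0$, there are a quadratic irrational $\alpha$ and a point $\theta_3$ for which the type $\big((p_1B,p_2B,p_3B),\alpha,(0,\theta,\theta_3)\big)$ is wild for all $\theta$ in a residual set of full Lebesgue measure.
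\end{itemize}
In both cases the break points lie on pairwise distinct orbits.}
\medskip

As a first consequence, the intermediate regularities all occur.

\begin{cor}\label{c:1}
If $\mathbf t$ is wild, then $\cM(\mathbf t)$ contains pairs of maps whose conjugacy is
\begin{itemize}
\item[(i)] a $C^1$-diffeomorphism which is not $C^{1+\eta}$ for any $\eta>0$;
\item[(ii)] absolutely continuous, as is its inverse, but not bi-Lipschitz;
\item[(iii)] singular.
\end{itemize}
\end{cor}

An equivalence relation is \emph{classifiable by countable structures} if one can attach to each point, in a Borel way, a countable structure whose isomorphism class is a complete invariant. This covers classification by sequences or countable sets of real numbers, by tails of symbolic sequences, and by countable groups or graphs. Write $\omega\,E_2\,\omega'$ if $\sum_{\omega_j\ne\omega'_j}1/(j+1)<\infty$. By Hjorth's turbulence theorem (\cite{Hj}, Chapter 3), $E_2$ is not classifiable by countable structures.

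\begin{cor}[Nonclassifiability]\label{c:2}
Let $\mathbf t$ be wild. Assume that no nontrivial rotation preserves $\{\theta_1,\dots,\theta_d\}$; this excludes finitely many $\theta$ in the Main Theorem. Then $E_2$ is Borel reducible to $C^1$ conjugacy on $\cM(\mathbf t)$, and also to the relation ``the conjugacy is absolutely continuous''. Neither relation is classifiable by countable structures.
\end{cor}

The same method shows that the attractor of renormalization does not represent all smooth classes.

\begin{thm}[Absence of a M\"obius model]\label{t:model}
In both cases of the Main Theorem, with the same $B$, $\alpha$ and $\theta_3$, and for a residual set of $\theta$, there is a map $f$ of the stated type with the following properties. It is $C^{2+\eta}$, for some $\eta>0$, on each closed arc between break points. It is not $C^1$ conjugate to any homeomorphism which is $C^3$ on each closed arc of a finite partition of $S^1$.
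\end{thm}

\textbf{Remark.} Our partial quotients have order $1/|B|$, with a constant that is not small, so there is no conflict with \cite{GGY}. We prove nothing about large breaks, the golden mean, or Lebesgue typical rotation numbers. Among related results, Kunde \cite{Ku} showed that smooth conjugacy of circle diffeomorphisms has no complete numerical invariant; he uses Liouville rotation numbers and an infinite dimensional space of maps. Teplinsky \cite{Te} found an absolutely continuous linearization of a piecewise linear map with breaks on distinct orbits, in unbounded type. For one break, a conjugacy to a M\"obius model of class close to $C^2$ can fail to exist \cite{GKK}; Theorem \ref{t:model} rules out class $C^1$.
\medskip

The plan of the proof is as follows. In rotation coordinates a map is described by a conformal measure, as in Douady and Yoccoz \cite{DY}. We write this measure as an infinite product with one factor $e^{U_n}$ for each level of renormalization. For small $B$ and large partial quotients, the $U_n$ solve weakly coupled copies of a one-dimensional Liouville equation with point sources (Section 3). The solution curve of that equation has a fold (Section 4). For typical $\theta$, infinitely many levels come arbitrarily close to the fold, and each of them offers a choice between two nearby solutions (Section 5). These choices are almost independent, and their effect is measured as in Kakutani's theorem on product measures \cite{Ka} (Section 6). The use of transfer operators on functions of generalized bounded variation follows Keller \cite{Ke}.

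\section{\bf Notations and preliminary results}

We identify $S^1$ with $X=[0,1[$ and take $B>0$. Fix $K\ge1$ and $M\geq4$, and let $(a_n)_{n\ge0}$ be integers with
\[K^{-1}\le Ba_n\le K .\]
Put $\varepsilon=B^{1/4}$. The letters $C,c$ denote positive constants which depend only on $K$, $M$ and, later, on the finitely many charts of Section 4. We always assume that $B$ is small in terms of these data.
\medskip

{\bf 2.1. Induced rotations.} Define $\alpha_n\in\,]0,1[$ by $\alpha_n=1/(a_n-\alpha_{n+1})$. Then $\alpha:=\alpha_0$ has the continued fraction $[a_0-1,1,a_1-2,1,a_2-2,\dots]$, so it is irrational of bounded type. Denote by
\begin{itemize}
\item[\textbullet] $R_nt=\{t+\alpha_n\}$, $R=R_0$ and $l_n=\alpha_0\cdots\alpha_{n-1}$;
\item[\textbullet] $T_nt=\{t/\alpha_n\}$ and $T^n=T_{n-1}\circ\dots\circ T_0$;
\item[\textbullet] $P_n\varphi(x)=\sum_{T_nt=x}\varphi(t)$ and $P^n=P_{n-1}\cdots P_0$;
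\item[\textbullet] $S_n\varphi(t)=\sum_{j=1}^{\lfloor t/\alpha_n\rfloor}\varphi(t-j\alpha_n)$ and $\cD_N\varphi=\sum_{n<N}(S_nP^n\varphi)\circ T^n$.
\end{itemize}
The first return map of $R_n$ to $[0,\alpha_n[$ is $R_{n+1}$ after rescaling, and $P_n\varphi$ is the Birkhoff sum of $\varphi$ along this return.

The map $T_n$ is affine on the $a_n$ \emph{pieces} $X_j=[j\alpha_n,(j+1)\alpha_n[\,\cap X$. It sends the last piece onto $[0,1-\alpha_{n+1}[$ and the others onto $X$. Also $T_n(1-\alpha_n)=1-\alpha_{n+1}$. Hence $X$ is partitioned into intervals, the \emph{cylinders of order $n$}, each mapped affinely by $T^n$ onto $X$ or onto $[0,1-\alpha_n[$.

For a finite measure $\mu$ on $X$, its primitive with zero mean is
\[\cI\mu(t)=\mu([0,t])-\int(1-s)\,d\mu(s).\]
Notice that $\cI\delta_0=0$. Put $\iota_n=\cI\delta_{1-\alpha_n}=\one_{[1-\alpha_n,1[}-\alpha_n$.

\begin{lem}\label{l:alg}
\begin{itemize}
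\item[(1)] If $Rt\notin[0,l_N[$, then $T^NRt=T^Nt$ and $\varphi(t)=\cD_N\varphi(Rt)-\cD_N\varphi(t)$.
\item[(2)] If $\psi=u\circ R-u$, then $S_nP^n\psi(t)=u(l_nt)-u(l_{n+1}T_nt)$ and $\cD_N\psi(t)=u(t)-u(l_NT^Nt)$.
\item[(3)] Put $\mu_n=T^n_*\mu$. Then $P^n\cI\mu=\cI\mu_n+J_n\iota_n$, where
\begin{equation}\label{e:J}
J_0=0,\qquad J_{n+1}=\alpha_nJ_n-\int s\,d\mu_n(s).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Assertion (1): If $Rt\ge\alpha_0$, then $T_0Rt=T_0t$ and $\varphi(t)=S_0\varphi(Rt)-S_0\varphi(t)$. If $Rt<\alpha_0$, then $Rt=\alpha_0R_1T_0t$, $S_0\varphi(Rt)=0$ and $\varphi(t)=P_0\varphi(T_0t)-S_0\varphi(t)$. We conclude by induction on $N$.

Assertion (2): The sums telescope, and $P^n\psi(x)=u(l_nR_nx)-u(l_nx)$ by induction.

Assertion (3): A point $x$ has $1/\alpha_n-\iota_{n+1}(x)$ preimages under $T_n$. Exactly $\lfloor s/\alpha_n\rfloor+\one_{x<T_ns}$ of them lie in $[0,s[$. This gives $P_n\cI\delta_s=\cI\delta_{T_ns}-s\,\iota_{n+1}$, and in particular $P_n\iota_n=\alpha_n\iota_{n+1}$. Now integrate in $s$.
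\end{proof}

{\bf 2.2. Useful inequalities.} Let $\var_qg=\sup\big(\sum|g(t_{i+1})-g(t_i)|^q\big)^{1/q}$, the supremum being over finite increasing sequences in $X$. Denote by $\cV$ the Banach algebra of complex functions with
\[\|g\|=\sup|g|+\var_2g<\infty .\]
Denote by $\cW$ the Banach space of linear functionals $\mu$ on $\cV$ with
\[\|\mu\|_*=\sup\big\{|I|^{-3/4}|\mu(g\one_I)|:\ \|g\|\le1,\ I\subset X\text{ a nontrivial interval}\big\}<\infty .\]
Then $m\in\cW$ and $\|g\mu\|_*\le\|g\|\,\|\mu\|_*$. The definition of $\cI\mu$ makes sense for $\mu\in\cW$. This function is $\frac34$-H\"older, so
\begin{equation}\label{e:I}
\sup|\cI\mu|+\var_{4/3}\cI\mu\le C\|\mu\|_* .
\end{equation}
Put $L_n=\alpha_nP_n$, so that $m(L_ng)=m(g)$, and put $K_ng=L_ng-m(g)$.

\begin{lem}\label{l:op}
\begin{itemize}
\item[(1)] $\|K_ng\|\le C\varepsilon\|g\|$ and $\|\mu\circ K_n\|_*\le C\varepsilon\|\mu\|_*$.
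\item[(2)] $\big\|\alpha_nS_n\varphi-\int_0^t\varphi\big\|\le C\varepsilon\,(\sup|\varphi|+\var_{4/3}\varphi)$.
\item[(3)] For a finite measure $\mu$, the supremum and the total variation of $BS_nP^n\cI\mu$ are at most $C|\mu|(X)$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (1): Let $\|g\|\le1$. Suppose first that $|I|\ge\alpha_n$. The $2$-variations of $g\one_I$ on the pieces have a bounded sum of squares, and at most $|I|/\alpha_n+2$ of them are nonzero. The end of the last piece contributes one more bounded jump. By the Cauchy-Schwarz inequality, $\var_2L_n(g\one_I)\le C\alpha_n(|I|/\alpha_n)^{1/2}$. Since $K_n(g\one_I)$ has zero mean,
\[\|K_n(g\one_I)\|\le C\alpha_n^{1/2}|I|^{1/2}\le C\alpha_n^{1/4}|I|^{3/4}.\]
Taking $I=X$ gives the first inequality. Suppose now that $|I|<\alpha_n$. Then $L_n(g\one_I)$ is a sum of at most two terms $\alpha_ng'\one_{I'}$ with $\|g'\|\le C$ and $|I'|\le|I|/\alpha_n$. Hence
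\[|\mu(K_n(g\one_I))|\le\big(C\alpha_n^{1/4}|I|^{3/4}+|I|\big)\|\mu\|_*\le C\alpha_n^{1/4}|I|^{3/4}\|\mu\|_* .\]
The two cases give the second inequality.

Assertion (2): Normalize $\sup|\varphi|+\var_{4/3}\varphi=1$. By H\"older's inequality, the $\frac43$-variations of $\varphi$ on the pieces have sum at most $a_n^{1/4}$. The Riemann sum $\alpha_nS_n\varphi(t)$ uses one point in each piece to the left of the piece of $t$. So, on each piece, the supremum and the $2$-variation of the error are at most $C\alpha_n^{3/4}$. As there are $a_n$ pieces, its norm is at most $Ca_n^{1/2}\alpha_n^{3/4}\le C\varepsilon$.

Assertion (3): The variation of $S_n\varphi$ on a piece, and its jump between two pieces, are at most $\sup|\varphi|+\var_1\varphi$. Apply this to the formula of Lemma \ref{l:alg} (3), in which $|J_n|\le2|\mu|(X)$.
\end{proof}

\section{\bf The renormalization equation}

Let $\cU$ be the convex open set of sequences $U=(U_n)_{n\ge0}\in\ell^\infty(\cV)$ with $\sup_n\|U_n\|<M$ and $\sup_n\sup|\mathrm{Im}\,U_n|<1$. Put
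\[d_n(U,U')=\sum_{j\ge0}4^{-|n-j|}\|U_j-U'_j\| .\]
A sequence of holomorphic maps $E_n$, from $\cU$ to $\cV$ or to $\cW$, is called \emph{small} if
\[\|E_n(U)\|\le C\varepsilon\qquad\text{and}\qquad\|E_n(U)-E_n(U')\|\le C\varepsilon\,d_n(U,U').\]
For $v\in\cV$ with $\sup|\mathrm{Im}\,v|<1$, put $\pi(v)=e^vm/m(e^v)\in\cW$.

\begin{prop}\label{p:gibbs}
There are maps $\nu_n:\cU\to\cW$ such that $\nu_n(U)-\pi(U_n)$ is small. For real $U,U'\in\cU$ they have the following properties.
\begin{itemize}
\item[(g-1)] $\nu(U):=\nu_0(U)$ is a nonatomic probability measure, $\nu_n(U)=T^n_*\nu(U)$ and $\nu(0)=m$. Moreover $T^n_*m\le2m$.
\item[(g-2)] If $\sum_n(U'_n-U_n)\circ T^n$ converges uniformly to $D$, then $\nu(U')$ is proportional to $e^D\nu(U)$.
\item[(g-3)] For real $g\in\cV$, the functional $v\mapsto\mathrm{Cov}_{\nu(U)}(g\circ T^j,v\circ T^n)$ has norm at most $C4^{-|n-j|}\|g\|$ in $\cW$.
\end{itemize}
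\end{prop}

\begin{proof}
We look for $w_n\in\cV$ and $\ell_n\in\cW$ with $w_0=1$ and
\begin{equation}\label{e:wl}
w_{n+1}=\frac{L_n(e^{U_n}w_n)}{m(e^{U_n}w_n)},\qquad
\ell_n(g)=\frac{\ell_{n+1}(L_n(e^{U_n}g))}{\ell_{n+1}(L_ne^{U_n})}.
\end{equation}
Write $w_n=1+v_n$ and $\ell_{n+1}\circ L_n=m+\zeta_n$. Let $\Pi(U_n,v,\zeta)$ be the functional $e^{U_n}(1+v)(m+\zeta)$ divided by its value on $1$. Since $|m(e^{U_n})|\ge e^{-M}\cos1$, the map $\Pi$ is holomorphic, bounded and Lipschitz for $\|v\|,\|\zeta\|_*\le c$. The equations become $v_0=0$ and
\[v_{n+1}=K_n\Big(\frac{e^{U_n}(1+v_n)}{m(e^{U_n}(1+v_n))}\Big),\qquad\zeta_n=\Pi(U_{n+1},0,\zeta_{n+1})\circ K_n .\]
By Lemma \ref{l:op} (1), the right-hand sides are bounded by $C\varepsilon$ and are $C\varepsilon$-Lipschitz. The contraction principle gives a unique solution of size at most $c$, holomorphic in $U$. Iterating the Lipschitz bounds, we see that $v_n$ and $\zeta_n$ are small. Hence
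\[\nu_n(U):=\Pi(U_n,v_n,\zeta_n)=w_n\ell_n/\ell_n(w_n)\]
differs from $\Pi(U_n,0,0)=\pi(U_n)$ by a small term. In particular
\begin{equation}\label{e:lip}
\|\nu_n(U)-\nu_n(U')\|_*\le C\,d_n(U,U').
\end{equation}

Equations \eqref{e:wl} give $\nu_n(U)(g\circ T_n)=\nu_{n+1}(U)(g)$. If $U_n=0$ for $n\ge N$, then $\ell_N=m$, so $\nu(U)$ is proportional to $\exp(\sum U_n\circ T^n)\,m$. For $U=0$ we get $T^n_*m=w_nm\le2m$. This proves (g-1) and (g-2) for finitely supported sequences.

The general case follows by truncation and \eqref{e:lip}. Here we use that a positive element of $\cW$ is integration against a nonatomic measure, because functions in $\cV$ are uniform limits of step functions.

Finally, replace $U_j$ by $U_j+sg$. By (g-2), the functional in (g-3) is the derivative of $\nu_n$ at $s=0$, so \eqref{e:lip} bounds it.
\end{proof}

Let $\theta_1=0,\theta_2,\dots,\theta_d$ be points of $X$, let $p_i>0$ have sum $1$, and put
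\[\beta=\sum_{i\ge2}p_i\delta_{\theta_i},\qquad\beta_n=T^n_*\beta .\]
For $U\in\cU$ put $\mu_n=\beta_n-\nu_n(U)$, define $J_n$ by \eqref{e:J}, and set $\varphi_n=B(\cI\mu_n+J_n\iota_n)$. If $U$ is real, then $\varphi_n=P^n\varphi_0$. Define
\[\cG_0(U)=S_0\varphi_0+\tfrac12\varphi_0,\qquad\cG_n(U)=S_n\varphi_n\quad(n\ge1).\]
The \emph{renormalization equation} is $U=\cG(U)$. The extra term at level $0$ is what will make our maps piecewise M\"obius. For $\kappa>0$ we also define
\[\Phi_{\kappa,\beta}(v)(t)=\kappa\int_0^t\cI(\beta-\pi(v))\,dm .\]

\begin{lem}\label{l:G}
The sequence $\cG_n(U)-\Phi_{Ba_n,\beta_n}(U_n)$ is small.
\end{lem}

\begin{proof}
By \eqref{e:J} and \eqref{e:lip}, $J_n$ is bounded and is $C$-Lipschitz for $d_n$. The function $S_n\iota_n=-\alpha_n\lfloor t/\alpha_n\rfloor$ is bounded in $\cV$. So the terms $BJ_nS_n\iota_n$ and $\frac12\varphi_0$ are small. By Lemma \ref{l:op} (2) and \eqref{e:I}, the remaining term differs from $(B/\alpha_n)\int_0^t\cI\mu_n$ by a small term. Finally $B/\alpha_n=Ba_n+O(B)$, and $\nu_n(U)-\pi(U_n)$ is small.
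\end{proof}

\begin{prop}\label{p:real}
Assume that the $\theta_i$ are distinct. Let $U$ be real and satisfy $U_n=\cG_n(U)+\xi_n$, where $\|U_n\|,\|\xi_n\|\le M/4$ and $\sum\|\xi_n\|<\infty$. Put
\[\varphi=B\,\cI(\beta-\nu(U)),\qquad\widehat U_n=S_nP^n\varphi,\qquad\widehat\nu=\nu(\widehat U),\qquad H(t)=\widehat\nu([0,t]).\]
Then $f=H\circ R\circ H^{-1}$ is a class $P$-homeomorphism of type $((p_iB),\alpha,(\theta_i))$. It satisfies $\log Df\circ H=\varphi$ and, between the break points,
\begin{equation}\label{e:nonlin}
(D\log Df)\circ H=\mathrm{const}\cdot\exp\Big(\tfrac12\varphi+\sum_n\xi_n\circ T^n\Big).
\end{equation}
If $\xi=0$, then $f$ is piecewise M\"obius.
\end{prop}

\begin{proof}
We have $U_n-\widehat U_n=\xi_n$ for $n\geq1$ and $U_0-\widehat U_0=\xi_0+\frac12\varphi$. So $\widehat U\in\cU$, and $\widehat\nu$ is the limit in $\cW$ of the normalized measures $e^{\cD_N\varphi}m$. By Lemma \ref{l:alg} (1), $\widehat\nu(g\circ R^{-1})=\widehat\nu(ge^\varphi)$ for every $g\in\cV$ which vanishes near $R^{-1}0$. Since $\widehat\nu$ has no atoms,
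\begin{equation}\label{e:conf}
\widehat\nu(RE)=\int_Ee^\varphi\,d\widehat\nu\qquad\text{for all Borel sets }E .
\end{equation}
The support of $\widehat\nu$ is therefore $R$-invariant, so $H$ is a homeomorphism. Equation \eqref{e:conf} says that $\log Df=\varphi\circ H^{-1}$.

The jump of $\varphi$ at $\theta_i$ is $p_iB$, including for $i=1$. Away from these points, $d\varphi=-B\nu(U)$. Applying (g-2) to $\widehat U$ and $U$ gives \eqref{e:nonlin}. If $\xi=0$, this equation says that $(Df)^{-1/2}$ is affine between the break points. So $f$ is fractional linear there.
\end{proof}

\section{\bf The limit equation}

We now study the equation $v=\Phi_{\kappa,\beta}(v)$, that is,
\[v''=\kappa\big(\beta-\pi(v)\big)\ \text{ on }]0,1[,\qquad v(0)=v(1)=0 .\]
Changing $\beta$ adds a fixed element of $\cV$ to $\Phi_{\kappa,\beta}$. A Dirac mass at $y$ contributes $\kappa\Gamma_y$, where
\[\Gamma_y(t)=\int_0^t\cI\delta_y\,dm=-\min\big(t(1-y),\,y(1-t)\big).\]
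The map $y\mapsto\Gamma_y$ is Lipschitz from $S^1$ to $\cV$.

The derivative $D\Phi_{\kappa,\beta}(v)$ involves two integrations. Hence it is bounded from $L^1$ to $\cV$ and compact on $\cV$, and $A=\mathrm{Id}-D\Phi_{\kappa,\beta}(v)$ is Fredholm of index zero.

\begin{lem}\label{l:ode}
Let $0<p\le\frac12$ and $\kappa>0$. There are a continuous path $(v_s)_{0\le s<1}$ in $\cV$ and a continuous function $Y$ on $[0,1]$, with $Y(0)=0$ and $Y(1)=1$, which is analytic and takes values in $]0,1[$ on $]0,1[$, such that:
\begin{itemize}
\item[(1)] For $y\in X$, the real fixed points of $\Phi_{\kappa,p\delta_y}$ are the $v_s$ with $Y(s)=y$. For these, $s=\pi(v_s)([0,y])$.
\item[(2)] At $v_s$ we have $\dim\ker A\le1$. If $s=0$ or $Y'(s)\neq0$, then $A$ is invertible.
\item[(3)] If $\kappa$ is large enough, then $Y$ has a strict local maximum in $]0,1[$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (1): Let $v$ be a real fixed point and $w$ the density of $\pi(v)$. Put $x(t)=\int_0^tw$ and $s=x(y)$. We have
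\[w'=wv'=\kappa w\,(p\one_{t\ge y}-x+\mathrm{const}),\qquad w(0)=w(1).\]
Integrating, we obtain $x'=w=\kappa V(x)$, where
\[V=\tau+Q_s,\qquad Q_s(x)=\tfrac12x(1-x)+p\,\Gamma_s(x),\qquad\tau>0 .\]
The function $Q_s$ is strictly concave on $[0,s]$ and on $[s,1]$, it vanishes at $0$ and $1$, and $Q_s(s)=s(1-s)(\frac12-p)\ge0$. The conditions $x(1)=1$ and $x(y)=s$ read
\begin{equation}\label{e:Y}
\int_0^1\frac{dx}{\tau+Q_s}=\kappa,\qquad y=Y(s):=\frac1\kappa\int_0^s\frac{dx}{\tau+Q_s}.
\end{equation}
The first equation has a unique solution $\tau(s)>0$, continuous on $[0,1]$ and analytic on $]0,1[$.

Conversely, given $s$, solve $x'=\kappa V(x)$ with $x(0)=0$ and put $v_s=\log(V(x)/\tau)$. Reversing the computation shows that $v_s$ is a fixed point for $y=Y(s)$. It is continuous in $s$ for the uniform norm, hence in $\cV$ by the fixed point equation.

Assertion (2): Let $\dot v\in\ker A$ and put $\dot x(t)=\int_0^tw\,(\dot v-\pi(v_s)(\dot v))$. Both $\dot v$ and $\dot x$ vanish at $0$ and $1$, and $\dot v'=c_1-\kappa\dot x$ for a constant $c_1$. The function $\Xi=\dot x'-v_s'\dot x=w\,(\dot x/w)'$ satisfies
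\[\Xi'=w\dot v'-v_s''\dot x=c_1w-\kappa p\,\dot x(y)\,\delta_y,\qquad\Xi(0)=\Xi(1).\]
Since $\partial_sQ_s(x)=p(x-\one_{x>s})$, we get $\Xi=\kappa\big(c_2+\dot x(y)\,\partial_sQ_s(x)\big)$ for a constant $c_2$. Therefore
\[\frac{\dot x(t)}{V(x(t))}=\int_0^{x(t)}\frac{c_2+\dot x(y)\,\partial_sQ_s}{V^2}\,dx .\]
If $\dot x(y)=0$, then taking $t=1$ gives $c_2=0$, so $\dot x=0$ and $\dot v=0$. Thus $\dim\ker A\le1$, and the kernel is trivial for $s=0$.

If $\dot x(y)=1$, then taking $t=1$ gives $c_2=\tau'(s)$ by \eqref{e:Y}. Taking $t=y$ then gives
\[\kappa Y'(s)=\frac1{V(s)}-\int_0^s\frac{\tau'(s)+\partial_sQ_s}{V^2}\,dx=0 .\]

Assertion (3): Fix $s\in\,]0,1[$ and let $\kappa\to\infty$, so that $\tau\to0$. If $p<\frac12$, then $Q_s$ vanishes only at $0$ and $1$. From its slopes at these points,
\[\int_0^s\frac{dx}V\sim\frac{\log(1/\tau)}{\frac12-p(1-s)},\qquad\int_s^1\frac{dx}V\sim\frac{\log(1/\tau)}{\frac12-ps}.\]
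If $p=\frac12$, each arc of $Q_s$ is symmetric and both expressions are doubled. In either case $Y(s)\to(\frac12-ps)/(1-p)$, which decreases with $s$. So $Y(\frac13)>Y(\frac23)$ for large $\kappa$. The maximum of $Y$ on $[0,\frac23]$ is then attained at an interior point, and it is a strict local maximum by analyticity.
\end{proof}

We use the Lyapunov-Schmidt reduction in the following form.

\begin{defn}
A \emph{chart} is given by a map $\Phi_*=\Phi_{\kappa,\beta}$, a real fixed point $v_*$, a real function $\chi\in C_c^\infty(]0,1[)$, a real $L^1$-continuous linear functional $\lambda$, and numbers $0<\varrho\le\frac12$ and $0<\varrho'\le\varrho/4$. With $\Psi(v,r)=v-\Phi_*(v)-r\chi$, we require:
\begin{itemize}
\item[(c-1)] For $v,v'$ in the \emph{ball} $\|v-v_*\|\le\varrho$ and for $r,r'\in\mathbb C$,
\[\|v-v'\|+|r-r'|\le C\big(\|\Psi(v,r)-\Psi(v',r')\|+|\lambda(v-v')|\big).\]
\item[(c-2)] For $\|\xi\|,|z|<\varrho'$, the system $\Psi(v,r)=\xi$, $\lambda(v-v_*)=z$ has a solution with $\|v-v_*\|\le\varrho/2$. It is holomorphic in $(\xi,z)$, and real for real $(\xi,z)$.
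\end{itemize}
A \emph{regular chart} is defined in the same way with $r,\chi,\lambda,z$ deleted. A chart \emph{admits} $\Phi=\Phi_{\kappa,\beta'}$ if the element $\xi=\Phi-\Phi_*$ of $\cV$ has norm less than $\varrho'/2$. The value of $r$ given by (c-2) for this $\xi$, as a function of $z$, is the \emph{residual} of $\Phi$. Each chart other than a regular one comes with an interval $Z=[-z_*,z_*]$, where $0<z_*<\varrho'/2$.
\end{defn}

By the inverse function theorem, a regular chart exists if $A$ is invertible. Likewise, a chart with arbitrarily small $\varrho$ exists if $(v,r)\mapsto(Av-r\chi,\lambda(v))$ is invertible. This can be arranged whenever $\dim\ker A\le1$. If $A$ is invertible, take $\chi\neq0$ and $\lambda(A^{-1}\chi)\ne0$. Otherwise let $\Lambda\neq0$ annihilate the range of $A$. Then $\Lambda=\Lambda\circ D\Phi_*(v_*)$ is $L^1$-continuous, so we can take $\Lambda(\chi)\ne0$ and $\lambda\neq0$ on $\ker A$.

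By (c-1), the real zeros of the residual correspond exactly to the real fixed points of $\Phi$ in the ball with $|\lambda(v-v_*)|<\varrho'$. A zero is simple if $A$ is invertible at that fixed point, since at a multiple zero $\partial_zv$ is a nonzero vector of $\ker A$.

Fix $\kappa_1$ as in Lemma \ref{l:ode} (3), where $p\le\frac12$ is given in case (A) and $p=\frac12$ in case (B). Let $y_*$ be the value of $Y$ at a strict local maximum. For $y\in S^1$ we define two \emph{models}:
\[
\begin{array}{lll}
\text{(A)}&\Phi^{\rm o}_y=\Phi_{\kappa_0,\,p\delta_y},&\Phi^{\rm w}_y=\Phi_{\kappa_1,\,p\delta_y};\\[3pt]
\text{(B)}&\Phi^{\rm o}_y=\Phi_{\kappa_1,\,p_2\delta_y},&\Phi^{\rm w}_y=\Phi_{\kappa_1,\,p_2\delta_y+\frac12\delta_{\bar y}} .
\end{array}
\]

\begin{prop}\label{p:charts}
The parameter $\kappa_0$ in case (A), and the parameters $p_2\in\,]0,\frac12[$ and $\bar y\in\,]0,1[$ in case (B), can be chosen so that there are finitely many charts and a constant $c_0>0$ with the following properties.
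\begin{itemize}
\item[(m-1)] One regular chart admits $\Phi^{\rm o}_y$ for all $y$.
\item[(m-2)] For each $y$, some chart admits $\Phi_y^{\rm w}$, and the residual takes values of opposite signs and of modulus at least $c_0$ at $\pm z_*$.
\item[(m-3)] There are $y^+,y^-\in X$ and a chart, the \emph{fold chart}, which admits $\Phi^{\rm w}_y$ for all $y$ in the segment $I_*\subset X$ joining $y^+$ and $y^-$. For these $y$ the residual is at most $-c_0$ at $\pm z_*$. Its maximum on $Z$ is at least $c_0$ for $y=y^+$ and at most $-c_0$ for $y=y^-$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Case (A).} For small $\kappa_0$, the map $\Phi_{\kappa_0,m}$ fixes $0$ and is $\frac12$-Lipschitz on $\|v\|\le\frac12$. This gives a regular chart with $\varrho=\frac12$ and $\varrho'=\frac18$. It admits every $\Phi^{\rm o}_y$ if $\kappa_0$ is small enough, which proves (m-1).

Let $s\in\,]0,1[$ and $y=Y(s)$. Choose an interval around $s$ on which $Y'$ and $Y-y$ vanish nowhere except possibly at $s$. Take a chart at $v_s$ so small that, for $y'$ near $y$, each real fixed point of $\Phi_{y'}^{\rm w}$ in its ball is some $v_{s'}$ with $s'$ in that interval. This is possible because $s'=\pi(v_{s'})([0,y'])$.

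The residual of $\Phi^{\rm w}_y$ then has $0$ as its only real zero. Fix any $z_*<\varrho'/2$. For $y'\ne y$ close to $y$, the residual of $\Phi^{\rm w}_{y'}$ has the same signs at $\pm z_*$ as that of $\Phi^{\rm w}_y$. Its zeros in $Z$ are simple, and they correspond to the solutions of $Y(s')=y'$ near $s$.

For $y\in\,]0,1[$, choose $s$ at which $Y-y$ changes sign. For $y'\neq y$ near $y$ there is then exactly one zero, so the signs at $\pm z_*$ are opposite. For $y=0$, a chart at $v_0$ has a simple zero at $z=0$, and the same holds if $z_*$ is small. These conditions are open in $y\in S^1$, so compactness gives (m-2).

At the local maximum there are two simple zeros for $y'<y_*$ and none for $y'>y_*$. So the signs at $\pm z_*$ agree, and they are negative after possibly replacing $\chi$ by $-\chi$. The maximum of the residual on $Z$ is then positive for $y'<y_*$, zero for $y'=y_*$, and negative for $y'>y_*$. This gives (m-3).
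\smallskip

\textbf{Case (B).} We take $p_2$ small and $\bar y$ close to $y_*$. A regular chart at $v_0$ gives (m-1). The chart constructed above for (m-2) at the point $y_*$ gives (m-2) for all $y$. The fold chart above admits all $\Phi_y^{\rm w}$, and the residuals are negative at $\pm z_*$. Let $\mathfrak m(\bar y,y)$ be the maximum on $Z$ of the residual in this chart.

At the centre of the fold chart $A$ is not invertible, because the zero there is not simple. The functions $\Gamma_y$ span a dense subspace of $L^1$, so $\Lambda(\Gamma_{y^\sharp})\ne0$ for some $y^\sharp\in\,]0,1[$. At $(\xi,z)=(0,0)$, the derivative of $r$ in the direction $\xi=\Gamma_{y^\sharp}$ equals $-\Lambda(\Gamma_{y^\sharp})/\Lambda(\chi)\neq0$. Choose $z_*$ so small that this derivative keeps its sign for $z\in Z$ and small real $\xi$.

Since $\mathfrak m(y_*,0)=0$, we get $\mathfrak m(y_*,y^\sharp)\ne0$ for all small $p_2>0$. Fix such a $p_2$. By case (A), $\mathfrak m(\bar y,0)$ takes both signs for $\bar y$ arbitrarily close to $y_*$. So we can choose $\bar y$ for which $\mathfrak m(\bar y,0)$ and $\mathfrak m(\bar y,y^\sharp)$ have opposite signs. This gives (m-3) with $\{y^+,y^-\}=\{0,y^\sharp\}$.
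\end{proof}

\section{\bf Windows}

Fix the charts of Proposition \ref{p:charts}. Choose $M\ge4$ so that their balls, and the functions $r\chi$ arising in (c-2), lie in $\|v\|\le M/4$. Let $1\le n_1<n_2<\cdots$ satisfy $n_{k+1}\ge2n_k$; one more growth condition is imposed below. The levels $n_k$ are called \emph{windows}, and the other levels are called \emph{ordinary}. We choose the data as follows.
\smallskip

\textbullet~ In case (A), $a_n=\lceil\kappa_1/B\rceil$ at the windows and $a_n=\lceil\kappa_0/B\rceil$ elsewhere, and $\beta=p\delta_\theta$.

\textbullet~ In case (B), $a_n=\lceil\kappa_1/B\rceil$ for all $n$, so that $\alpha_n=\alpha$ is a quadratic irrational. We take $p_3=\frac12$, $p_1=\frac12-p_2$ and $\beta=p_2\delta_\theta+\frac12\delta_{\theta_3}$, where $\theta_3=\lfloor\bar y/\alpha\rfloor\sum_k\alpha^{n_k+1}$. Then
\[T^n\theta_3=\lfloor\bar y/\alpha\rfloor\sum_{n_k\ge n}\alpha^{n_k-n+1}\]
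equals $\bar y+O(B)$ at the windows and $O(B)$ elsewhere.
\smallskip

Put $y_n=T^n\theta$. Let $\Phi_n$ be $\Phi^{\rm w}_{y_n}$ at a window and $\Phi^{\rm o}_{y_n}$ at an ordinary level. By Lemma \ref{l:G},
\[E_n(U):=\cG_n(U)-\Phi_n(U_n)\]
is small, uniformly in $\theta$ and in $(n_k)$. We take $B$ so small that $I_*$ and the supports of the functions $\chi$ lie in every $[0,1-\alpha_n[$. At ordinary levels we always use the regular chart (m-1), and all terms involving $r,\chi,\lambda,z$ are omitted there.

\begin{lem}[Stability]\label{l:stab}
Let $U,U'\in\cU$. For $n$ in some set of levels, suppose that $U_n$ and $U'_n$ lie in the ball of a chart admitting $\Phi_n$, let $r_n,r_n'$ be bounded numbers, and put
\[e_n=\big\|(U_n-\cG_n(U)-r_n\chi)-(U'_n-\cG_n(U')-r'_n\chi)\big\|+|\lambda(U_n-U'_n)| .\]
At the other levels put $e_n=\|U_n-U'_n\|$ and $r_n=r'_n=0$. Then
\[\|U_n-U'_n\|+|r_n-r'_n|\le C\sum_j2^{-|n-j|}e_j .\]
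\end{lem}

\begin{proof}
Denote the left-hand side by $x_n$. By (c-1), $x_n\le Ce_n+C\varepsilon\sum_j4^{-|n-j|}x_j$. Multiply by $2^{-|i-n|}$ and sum over $n$. Since $\sum_n2^{-|i-n|}4^{-|n-j|}\le C2^{-|i-j|}$, the last term is absorbed by the left-hand side.
\end{proof}

At each window $n_k$, we may either \emph{freeze} the level by imposing $U_{n_k}=0$, or choose a chart admitting $\Phi_{n_k}$ and a number $|z_k|<\varrho'$. Consider the system
\begin{equation}\label{e:sys}
\begin{aligned}
&U_n=\cG_n(U)&&\text{at ordinary levels},\\
&U_{n_k}=\cG_{n_k}(U)+r_{n_k}\chi,\quad\lambda(U_{n_k}-v_*)=z_k&&\text{at unfrozen windows}.
\end{aligned}
\end{equation}
Apply (c-2) at each unfrozen level with $\xi=\Phi_n-\Phi_*+E_n(U)$. This turns \eqref{e:sys} into a fixed point problem for a $C\varepsilon$-contraction of the product of the balls. So there is a unique solution in this product, and it lies in the balls of half the radius. It is holomorphic in each $z_k$, and real when all $z_k$ are real.

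Denote by $F_k(\theta,z)$ the value of $r_{n_k}$ when $z_k=z$ and \emph{all other windows are frozen}. By (c-1), it differs from the residual of $\Phi_{n_k}$ by at most $C\varepsilon<c_0/2$. The other windows are at distance at least $n_k/2$ from $n_k$. By Lemma \ref{l:stab}, any solution of \eqref{e:sys} that uses the same chart at $n_k$ therefore satisfies
\begin{equation}\label{e:loc}
|r_{n_k}-F_k(\theta,z_k)|\le C_12^{-n_k/2}.
\end{equation}

For charts chosen as in (m-2) or (m-3), the functions $F_k(\theta,\cdot)$ belong to a fixed family $\cF$, one for each chart. It consists of the holomorphic functions on $|z|<\varrho'$ which are real on the real axis, are bounded by a fixed constant, and have modulus at least $c_0/2$ at $\pm z_*$. This family is compact by Montel's theorem and does not contain $0$. Hence:
\begin{itemize}
\item[\textbullet] its members have at most $N_0$ zeros in $Z$, for some $N_0$;
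\item[\textbullet] the measure $q(F)=m\{z\in Z:F(z)>0\}$ is uniformly continuous on $\cF$ for the uniform norm on $Z$;
\item[\textbullet] for each $k$ there is $\eta_k\in\,]0,c_0/2]$ such that every $F\in\cF$ has $\max|F|\ge\eta_k$ on each of the $2^k$ equal subintervals of $Z$.
\end{itemize}
The numbers $N_0$, $\eta_k$ and $C_1$ can be taken common to all charts, and they do not depend on the windows. \emph{We now fix $(n_k)$ so that $C_12^{-n_k/2}<\eta_k$ for all $k$.} This fixes $\alpha$ and $\theta_3$.

\begin{defn}
A \emph{cell} at the window $n_k$ is a chart admitting $\Phi_{n_k}$ together with a closed subinterval of $Z$, at whose endpoints $F_k(\theta,\cdot)$ has opposite signs and modulus greater than $C_12^{-n_k/2}$.
\end{defn}

\begin{lem}\label{l:cell}
\begin{itemize}
\item[(1)] For all $\theta$ and $k$ there is a cell at $n_k$ of length at most $2^{-k}$.
\item[(2)] Suppose that at each window we are given either a cell, or a chart admitting $\Phi_{n_k}$ and a real value of $z_k$. Then the remaining $z_k$ can be chosen in their cells so that the solution of \eqref{e:sys} has $r_{n_k}=0$ at all windows with a cell.
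\end{itemize}
\end{lem}

\begin{proof}
Assertion (1): Take a chart as in (m-2). In each of the $2^k$ subintervals of $Z$ choose a point where $|F_k|\ge\eta_k$, and add the points $\pm z_*$. The function $F_k$ has opposite signs at two consecutive points of this list. Their distance is at most $4z_*2^{-k}\le2^{-k}$.

Assertion (2): By Lemma \ref{l:stab}, each $r_{n_k}$ is continuous on the product of the cells, for the product topology. By \eqref{e:loc}, there is a sign $s_k$ such that $s_kr_{n_k}$ is negative when $z_k$ is the left endpoint of its cell and positive when it is the right endpoint. Send $z$ to the sequence whose $k$-th term is the point of the cell nearest to $z_k-s_kr_{n_k}$. This map has a fixed point by the Schauder-Tychonoff theorem, and the $r_{n_k}$ vanish there.
\end{proof}

In the rest of this section $F_k$ refers to the fold chart, and it is defined when $T^{n_k}\theta\in I_*$.

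\begin{lem}\label{l:cont}
For every $\eta>0$ there is $\delta>0$, independent of $k$, with the following property. If $\theta,\theta'$ lie in the same cylinder of order $n_k$, and their images under $T^{n_k}$ lie in $I_*$ at distance at most $\delta$, then $|F_k(\theta,z)-F_k(\theta',z)|\le\eta$ for all $z\in Z$.
\end{lem}

\begin{proof}
The map $\cG$ is not continuous in $\theta$ for the norm of $\cV$, so we work in $L^1$. We first claim that, for real $U,U'\in\cU$ and every $L$,
\begin{equation}\label{e:L1}
\|\cG_n(U)-\cG_n(U')\|\le C4^{-L}+C(L)\sum_{|j-n|\le L}\|U_j-U'_j\|_{L^1}.
\end{equation}
Indeed, replacing $U_j$ and $U'_j$ by $0$ for $|j-n|>L$ changes the left-hand side by at most $C4^{-L}$. For the new sequences, (g-2) and $T^j_*m\le2m$ bound the total variation of $\nu(U)-\nu(U')$ by $C(L)\sum\|U_j-U_j'\|_{L^1}$. Lemma \ref{l:op} (3) now gives \eqref{e:L1}.

Write $\cG$ and $\cG'$ for the maps associated with $\theta$ and $\theta'$. The difference $\Theta_n=\cG_n-\cG'_n$ does not depend on $U$. By Lemma \ref{l:alg} (3), $\|P^n\cI(\delta_\theta-\delta_{\theta'})\|_{L^1}\le C\delta$ for $n\le n_k$. The operators $P_n$ and $S_n$ have norm at most $a_n$ on $L^1$. Hence
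\begin{equation}\label{e:Theta}
\|\Theta_n\|_{L^1}\le C(B,L)\,\delta\qquad\text{for }n\le n_k+L .
\end{equation}

Let $(U,r)$ and $(U',r')$ be the solutions which define $F_k(\theta,z)$ and $F_k(\theta',z)$. Put $\widetilde U_n=U'_n+\Theta_n$ at unfrozen levels and $\widetilde U_n=0$ at frozen ones. At an unfrozen level the chart admits both models, so $\|\Theta_n\|\le\varrho'+C\varepsilon\le\varrho/2$ and $\widetilde U_n$ lies in the ball. Moreover
\[\widetilde U_n-\cG_n(\widetilde U)-r'_n\chi=\cG'_n(U')-\cG'_n(\widetilde U),\qquad\lambda(\widetilde U_{n_k}-U_{n_k})=\lambda(\Theta_{n_k}).\]
Apply Lemma \ref{l:stab} to $(U,r)$ and $(\widetilde U,r')$. The errors $e_n$ are bounded. By \eqref{e:L1} and \eqref{e:Theta}, for each fixed value of $n-n_k$ they tend to $0$ with $\delta$, uniformly in $k$ and $z$. The lemma follows.
\end{proof}

\begin{prop}\label{p:typ}
\begin{itemize}
\item[(1)] There is $q_0>0$ such that, for $\theta$ in a residual set of full measure, every point of $[0,q_0]$ is a limit point of the sequence $q(F_k(\theta,\cdot))$.
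\item[(2)] For $\theta$ in a residual set, there are infinitely many $k$ with
\begin{equation}\label{e:miss}
-2\cdot2^{-n_k/4}<\max_{z\in Z}F_k(\theta,z)<-2^{-n_k/4}.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Every cylinder of order $n_k$ contains a segment which $T^{n_k}$ maps onto $I_*$. At one end of it, $\max_Z F_k\le-c_0/2$ and $q(F_k)=0$. At the other end, $\max_Z F_k\ge c_0/2$, and so $q(F_k)\ge q_0$ for a constant $q_0>0$, by the Cauchy estimate for the derivative.

Let $O\subset\,]0,q_0[$ be an open interval. By Lemma \ref{l:cont} and the intermediate value theorem, every cylinder of order $n_k$ contains an open interval on which $q(F_k)\in O$, with relative length bounded below independently of $k$. For each $k_0$, the set of points which avoid all these intervals for $k\ge k_0$ is closed, is nowhere dense, and has no Lebesgue density point. Taking a countable basis of intervals $O$ gives (1).

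Similarly, for large $k$ every cylinder of order $n_k$ contains an open interval on which \eqref{e:miss} holds. Baire's theorem gives (2).
\end{proof}

\section{\bf Control of the conjugacy}

\begin{prop}\label{p:conj}
Let $U,U'$ be real solutions of $U=\cG(U)$ with $\|U_n\|,\|U'_n\|\le M/4$. Let $f,f'$ be the maps given by Proposition \ref{p:real}, and let $h$ be the conjugacy from $f$ to $f'$. Put $W_n=U'_n-U_n$ and $x_n=\|W_n\|$.
\begin{itemize}
\item[(1)] If $\sum x_n<\infty$, then $h$ is a $C^1$-diffeomorphism. Otherwise $h$ is not bi-Lipschitz.
\item[(2)] If $\sum x_n^2<\infty$, then $h$ and $h^{-1}$ are absolutely continuous. Otherwise $h$ is singular.
\item[(3)] If $h$ is a $C^{1+\eta}$-diffeomorphism, then $\sup|W_n|$ decays exponentially.
\end{itemize}
\end{prop}

\begin{proof}
Primes denote the objects attached to $U'$. We have $h=H'\circ H^{-1}$, so the regularity of $h$ is that of $\widehat\nu'$ with respect to $\widehat\nu$. The measures $\nu=\nu(U)$ and $\nu'=\nu(U')$ are equivalent to $\widehat\nu$ and $\widehat\nu'$, with densities bounded above and below. The function $\psi=\varphi'-\varphi$ is continuous on $S^1$, and
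\[D_N:=\sum_{n<N}W_n\circ T^n=\cD_N\psi+\tfrac12\psi .\]

\textbf{Step 1: comparison of norms.} Put $\tilde x_n=\|W_n-m(W_n)\|_{L^2}$. The total variation of $\pi(U'_n)-\pi(U_n)$ is at most $C\tilde x_n$. Subtracting the two equations and using Lemma \ref{l:G}, we get
\[x_n\le C\tilde x_n+C\varepsilon\sum_j4^{-|n-j|}x_j .\]
Sum this inequality, or its square, over $n<N$. The indices $j\ge N$ contribute a bounded amount, and the others are absorbed. Thus
\begin{equation}\label{e:norms}
\sum_{n<N}x_n^i\le C\sum_{n<N}\tilde x_n^i+C,\qquad i=1,2 .
\end{equation}

\textbf{Step 2: assertions (1) and (3).} If $\sum x_n<\infty$, then $h$ is bi-Lipschitz by (g-2).

Now assume that $h$ is bi-Lipschitz. By \eqref{e:conf}, the bounded function $u_0=\log(d\widehat\nu'/d\widehat\nu)$ satisfies $\psi=u_0\circ R-u_0$ almost everywhere for $\widehat\nu$. So the Birkhoff sums of the continuous function $\psi$ are bounded along some orbit. By the Gottschalk-Hedlund theorem, $\psi=u\circ R-u$ with $u$ continuous. By Herman-Katok's theorem $u-u_0$ is constant almost everywhere, and we may take $u=u_0$. Hence $h$ is a $C^1$-diffeomorphism, with $\log Dh\circ H=u$. By Lemma \ref{l:alg} (2), the functions $D_N$ are uniformly bounded.

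Put $V_n=W_n/x_n$, with $V_n=0$ if $x_n=0$. We have
\[\big(\pi(V_n)-\pi(-V_n)\big)(W_n)=x_n\int_{-1}^1\mathrm{Var}_{\pi(sV_n)}(V_n)\,ds\ge c\,\tilde x_n^2/x_n .\]
Proposition \ref{p:gibbs}, the Cauchy-Schwarz inequality and \eqref{e:norms} give
\[\nu(V)(D_N)-\nu(-V)(D_N)\ge\sum_{n<N}\big(c\,\tilde x_n^2/x_n-C\varepsilon x_n\big)\ge c\sum_{n<N}x_n-C .\]
The left-hand side is bounded, so $\sum x_n<\infty$. This proves (1).

If $h$ is $C^{1+\eta}$, then $u$ is H\"older because $H$ is. Lemma \ref{l:alg} (2) then gives (3).
\smallskip

\textbf{Step 3: assertion (2).} Put $\Sigma_N=\sum_{n<N}x_n^2$. By (g-3), the variance of $D_N$ is at most $C\Sigma_N$ for every measure $\nu(V)$ with $V\in\cU$ real.

Suppose that $\Sigma_N$ is bounded, and let $G(s)=\log\nu(e^{sD_N})$. For $0\le s\le2$, (g-2) shows that $G''(s)$ is one of these variances. So $G(2)-2G(1)$ is bounded independently of $N$. This means that the densities $e^{D_N}/\nu(e^{D_N})$ are bounded in $L^2(\nu)$. The corresponding measures converge to $\nu'$ by \eqref{e:lip}. Hence $\nu'\ll\nu$, and $\nu\ll\nu'$ by symmetry.

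Suppose that $\Sigma_N\to\infty$. We have
\[\big(\pi(U'_n)-\pi(U_n)\big)(W_n)=\int_0^1\mathrm{Var}_{\pi(U_n+sW_n)}(W_n)\,ds\ge c\,\tilde x_n^2 .\]
By Proposition \ref{p:gibbs} and \eqref{e:norms},
\[\nu'(D_N)-\nu(D_N)\ge\sum_{n<N}\big(c\,\tilde x_n^2-C\varepsilon\,x_n\,d_n(U,U')\big)\ge c\,\Sigma_N-C .\]
Let $A_N$ be the set where $D_N$ exceeds the average of these two means. Chebyshev's inequality gives $\nu(A_N)\to0$ and $\nu'(A_N)\to1$. So $\nu$ and $\nu'$ are mutually singular, and $h$ is singular.
\end{proof}

\section{\bf Proof of Main Theorem}

Conjugation by $x\mapsto-x$ changes the signs of $b_i$, $\alpha$ and $\theta_i$. In case (A), relabelling the two breaks exchanges $p$ with $1-p$ and $\theta$ with $-\theta$. So we may assume that $B>0$ and $p\le\frac12$, and we use the data of Section 5.

By Lemma \ref{l:alg} (1), a point $t$ of the $R$-orbit of $0$ has $T^nt\in\{0,1-\alpha_n\}$ for all large $n$. Hence $\theta_3$ is not on this orbit. Let $\theta$ be as in Proposition \ref{p:typ} (1) and outside the orbits of the other break positions. Let $(\gamma_j)$ be a sequence in $]0,1]$.
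\smallskip

\textbf{Step 1: two nearby cells for each $j$.} By Proposition \ref{p:typ} (1) and the compactness of $\cF$, a subsequence of the functions $F_k(\theta,\cdot)$ of the fold chart converges to some $F\in\cF$ with $q(F)=q_0\gamma_j$. The function $F$ is negative at $\pm z_*$ and has at most $N_0$ zeros in $Z$. So, up to finitely many points, $\{F>0\}$ is a union of at most $N_0$ intervals at whose endpoints $F$ changes sign. One of them has length between $q_0\gamma_j/N_0$ and $q_0\gamma_j$.

Around its two endpoints choose intervals $Z^0_j$ and $Z^1_j$ of length at most $2^{-j}q_0\gamma_j/(4N_0)$, such that $F$ takes nonzero values of opposite signs at the ends of each. For all large $k$ in the subsequence, both intervals are cells at $n_k$. Choose such an index $k(j)$, increasing with $j$, with $n_{k(j)}\ge1/\gamma_j$.

At every window not of the form $n_{k(j)}$, fix a cell given by Lemma \ref{l:cell} (1).
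\smallskip

\textbf{Step 2: the maps.} Given $\omega$, use the cell $Z_j^{\omega_j}$ at the window $n_{k(j)}$. By Lemma \ref{l:cell} (2), there is a point $z=(z_k)$ in the product of the cells at which all $r_{n_k}$ vanish. The set of such pairs $(\omega,z)$ is compact, so the lexicographically smallest solution $z(\omega)$ is a Borel function of $\omega$.

The corresponding solution of \eqref{e:sys} satisfies $U=\cG(U)$. By Proposition \ref{p:real} it defines a piecewise M\"obius map $f_\omega$ of the required type. By Lemma \ref{l:stab} and \eqref{e:lip}, the homeomorphism $H$, and hence the map, depends continuously on $z$. So $\omega\mapsto f_\omega$ is Borel.
\smallskip

\textbf{Step 3: the conjugacies.} Let $z=z(\omega)$ and $z'=z(\omega')$, with solutions $U$ and $U'$. If $j\in\Delta$, then
\[\frac{q_0\gamma_j}{2N_0}\le|z_{k(j)}-z'_{k(j)}|\le2q_0\gamma_j .\]
At every other window, $z_k$ and $z'_k$ lie in the same cell, and the lengths of these cells are summable. Lemma \ref{l:stab} and the identity $z'_k-z_k=\lambda(W_{n_k})$ give
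\[x_n\le C\sum_k2^{-|n-n_k|}|z_k-z'_k|,\qquad|z_k-z'_k|\le C\sup|W_{n_k}|\le Cx_{n_k}.\]
Hence, for $i=1,2$, the series $\sum_nx_n^i$ converges if and only if $\sum_{j\in\Delta}\gamma_j^i$ does. Moreover $\sup|W_{n_{k(j)}}|\ge c/n_{k(j)}$ for $j\in\Delta$, so $\sup|W_n|$ does not decay exponentially when $\Delta$ is infinite. The three properties of Definition \ref{d:wild} now follow from Proposition \ref{p:conj}. \qed
\medskip

\textit{Proof of Corollary \ref{c:1}}. Take $\omega=(0,0,\dots)$ and $\omega'=(1,1,\dots)$. The sequences $\gamma_j=(j+1)^{-2}$, $(j+1)^{-1}$ and $(j+1)^{-1/2}$ give (i), (ii) and (iii) respectively. \qed
\medskip

\textit{Proof of Corollary \ref{c:2}}. A $C^1$-diffeomorphism conjugating two maps of $\cM(\mathbf t)$ preserves orientation, because $\alpha\ne-\alpha$ in $S^1$. It also sends break points to break points. In rotation coordinates it is therefore a rotation preserving $\{\theta_1,\dots,\theta_d\}$, hence the identity. So it is the conjugacy which matches the breaks index by index.

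With $\gamma_j=(j+1)^{-1}$, the map $\omega\mapsto f_\omega$ thus reduces $E_2$ to $C^1$ conjugacy. With $\gamma_j=(j+1)^{-1/2}$, it reduces $E_2$ to the second relation. The last assertion follows from Hjorth's theorem. \qed
\medskip

\textit{Proof of Theorem \ref{t:model}}. Let $\theta$ be as in Proposition \ref{p:typ} (2) and outside the orbits of the other break positions. Call $k$ \emph{special} if \eqref{e:miss} holds.
\smallskip

\textbf{Step 1: construction of $f$.} At a special window use the fold chart, and let $z_k$ be a maximum point of $F_k(\theta,\cdot)$ on $Z$. For large $k$ it stays at a definite distance from $\pm z_*$, where $F_k\le-c_0/2$. At the other windows use cells.

By Lemma \ref{l:cell} and \eqref{e:loc}, we get a real solution $U$ of \eqref{e:sys} with $r_{n_k}=O(2^{-n_k/4})$ for special $k$ and $r_{n_k}=0$ otherwise. Let $f$ be given by Proposition \ref{p:real}, with $\xi_{n_k}=r_{n_k}\chi$ and $\xi_n=0$ at ordinary levels.

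The support of $\chi$ lies in $]0,1-\alpha_n[$, so $\chi\circ T^n$ is Lipschitz on $S^1$ with constant at most $C(K/B)^n$. Hence $\sum\xi_n\circ T^n$ is H\"older. The map $H^{-1}$ is H\"older too. Indeed, $\alpha$ has bounded type, so by Denjoy's inequality (\cite{He}, Chapter VI) the lengths of the atoms of the dynamical partitions of $f$ decay at most exponentially. By \eqref{e:nonlin}, $f$ is $C^{2+\eta}$ on each closed arc between break points.
\smallskip

\textbf{Step 2: a smoother conjugate almost solves the renormalization equation.} Suppose that $g=h\circ f\circ h^{-1}$ is piecewise $C^3$, where $h$ is a $C^1$-diffeomorphism. We may assume that $h$ preserves orientation. From now on constants may depend on $g$, $h$ and $B$. Put
\[u=\log Dh\circ H,\qquad\widehat\nu'=e^u\widehat\nu,\qquad\varphi'=\log Dg\circ h\circ H=\varphi+u\circ R-u .\]
The function $\varphi'$ has zero mean and the same jumps as $\varphi$. Hence $\varphi'=B\,\cI(\beta-w\widehat\nu')$, where $w=-B^{-1}(D\log Dg)\circ h\circ H$ has bounded variation and $\widehat\nu'(w)=1$.

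Let $\widehat U'_n=S_nP^n\varphi'$. The differences $\widehat U'_n-\widehat U_n$ tend uniformly to $0$ by Lemma \ref{l:alg} (2), and their total variations are bounded by Lemma \ref{l:op} (3). Since $(\var_2v)^2\le2\sup|v|\var_1v$, they tend to $0$ in $\cV$.

Fix a large $N$, and put $U'_n=\widehat U_n$ for $n<N$ and $U'_n=\widehat U'_n$ for $n\ge N$. Then $U'\in\cU$ and $\|U'_n-U_n\|\to0$. By Lemma \ref{l:alg} (2), the series $\sum(U'_n-\widehat U_n)\circ T^n$ converges uniformly to $u-u(0)-\cD_N(\varphi'-\varphi)$. The last term has bounded variation. So (g-2) gives $w\widehat\nu'=\widetilde w\,\nu(U')$, with $\widetilde w\in\cV$ and $\nu(U')(\widetilde w)=1$.

By (g-3) with $j=0$, we have $\|T^n_*(w\widehat\nu')-\nu_n(U')\|_*\le C4^{-n}$. Lemma \ref{l:alg} (3), Lemma \ref{l:op} (2) and \eqref{e:I} then give
\[\|U'_n-\cG_n(U')\|\le C4^{-n}.\]

\textbf{Step 3: contradiction.} For large $n$, the function $U'_n$ lies in the ball of the chart used for $U_n$. For large special $k$, the number $z'=\lambda(U'_{n_k}-v_*)=z_k+o(1)$ lies in $Z$.

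Apply Lemma \ref{l:stab} to $U'$, with $r'=0$, and to the solution which defines $F_k(\theta,z')$. The errors $e_n$ are bounded at the other windows and at finitely many initial levels, and they are $O(4^{-n})$ elsewhere. Hence $|F_k(\theta,z')|\le C2^{-n_k/2}$. For large $k$ this contradicts \eqref{e:miss}. \qed

\end{document}
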